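\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}[1]{\mathbf{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Diophantine Integrability]{Diophantine Integrability of Second-Order Difference Equations and Schlesinger Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrete Painlev\'e equations, algebraic entropy, heights, isomonodromic transformations, birational transformations}
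\subjclass[2020]{39A36, 37P15, 34M56, 14E07}

\begin{abstract}
Halburd proposed polynomial growth of the logarithmic heights of solutions as a test for the integrability of a difference equation. We prove that this test is equivalent to the vanishing of the algebraic entropy for every second-order birational equation over $\Qb$ whose coefficients are rational in $n$, rational in $q^{n}$, or elliptic in $n$. In particular, all discrete Painlev\'e equations pass the test. If the entropy $\log\lambda$ is positive, then each solution either lies on an invariant curve, or has heights of at most the order of those of the coefficients, or has heights growing at the exact rate $\lambda$. For Schlesinger transformations of linear differential systems of any size we prove the bound $O(n^{2}\log n)$, and we use a reduction to a discrete Painlev\'e equation to show that it is optimal.
\end{abstract}

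\maketitle

\section{Introduction}

A nonlinear recurrence is easy to iterate, but it is not easy to tell from its form whether it is integrable. Several tests have been designed for this purpose. Singularity confinement \cite{GRP} led to the discovery of many discrete Painlev\'e equations, although some chaotic equations also have this property \cite{HV}. A finer test measures the complexity of the iterates. If $d_{k}$ is the degree of the $k$-th iterate as a function of the initial data and $\lambda=\lim d_{k}^{1/k}$, then $\log\lambda$ is called the \emph{algebraic entropy} \cite{BV}, and its vanishing is now the most common definition of integrability for birational equations. In Sakai's theory \cite{Sak} a discrete Painlev\'e equation is a sequence of isomorphisms between rational surfaces that acts on their Picard lattice as a translation. It follows that its degrees grow at most quadratically \cite{Tak}; see \cite{Mas} for a converse.

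There is also an arithmetic way to measure complexity. We take rational initial data, iterate, and count the digits in the numerators and denominators, that is, we compute the logarithmic \emph{height} of the solution. Such experiments appear in \cite{AABHM}. Guided by the analytic approach of \cite{AHH} and by Vojta's dictionary, R.~Halburd \cite{Hal} called an equation \emph{Diophantine integrable} if the heights of its solutions grow at most polynomially. His numerical evidence suggested that discrete Painlev\'e equations have this property and that typical solutions of non-integrable equations have exponentially growing heights. The test is attractive because it needs only one numerical orbit. This raises the question: \emph{is Diophantine integrability equivalent to zero algebraic entropy, and when can it be detected from a single solution?}

For \emph{autonomous} birational maps of the plane this is understood. Maps of zero entropy are described by the classification of J.~Diller and C.~Favre \cite{DF}. The growth rate of heights is the subject of the Kawaguchi--Silverman conjecture \cite{KS}, which J.~Xie proved for birational maps of surfaces \cite{Xie}. Discrete Painlev\'e equations, however, are not autonomous. If the time is added as a variable, we get a map of a threefold whose first two dynamical degrees coincide, and neither the results for surfaces nor those for cohomologically hyperbolic maps \cite{MW} apply. The general upper bound of \cite{Mat} gives only subexponential growth when $\lambda=1$. The general lower bound of \cite{MX} produces some fast-growing orbits, but says nothing about a given one. The closest result for non-autonomous equations is due to A.~Al-Ghassani and R.~Halburd \cite{AH}. They considered the family
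\[
y_{n+1}+y_{n-1}=\frac{a_{n}+b_{n}y_{n}+c_{n}y_{n}^{2}}{1-y_{n}^{2}},\qquad a_{n},b_{n},c_{n}\in\mathbb{Q}(n),
\]
and showed that if the height of a rational solution dominates that of the coefficients and grows polynomially, then either the equation is d-$P_{\text{II}}$ (possibly autonomous) or the solution satisfies a discrete Riccati equation. To our knowledge, neither implication has been proved for general non-autonomous equations, and polynomial growth has not been established for discrete Painlev\'e equations as a class. The recent arithmetic studies \cite{JR,Kan} deal with reduction at a prime.

In this paper we answer the question for second-order birational equations. Let $w(n)$ be the order of growth of the heights of the coefficients; it is $\log n$, $n$, and $n^{2}$ for additive, multiplicative, and elliptic equations respectively. We show that if $\lambda=1$, then \emph{every} solution has height $O(n^{3}w(n))$ (Theorem~\ref{thm:upper}). If $\lambda>1$, then the height of \emph{every} solution is $\lambda^{n+o(n)}$, unless it is $O(w(n))$ or the solution lies on an invariant curve that depends only on the equation (Theorem~\ref{thm:lower}). These two exceptions are the counterparts of those in \cite{AH}. We then turn to integrable equations of arbitrary order. We prove that $n$ Schlesinger transformations of a linear differential system produce a system of height $O(n^{2}\log n)$, and we obtain analogous bounds for difference and $q$-difference systems (Theorem~\ref{thm:sch}). The logarithm has no counterpart in the growth of degrees, but it cannot be removed (Theorem~\ref{thm:example}).

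Our starting point is the work of A.~Dzhamay and T.~Takenawa \cite{DT}, who control nonlinear maps that are too complicated to write down by means of two linear objects. One is the action on the Picard lattice of a blown-up surface. The other is the multiplier of a Schlesinger transformation, built from projectors whose rank may exceed one. We show that both objects also control heights. The height of a point is a linear functional on the Picard lattice, and it evolves by the dual linear map up to an error of known sign. A product of many multipliers is determined by one system of linear equations written in terms of the initial data.

The plan is the following. Section~\ref{sec:prelim} adapts heights and the geometry of birational maps to non-autonomous equations. In Section~\ref{sec:second} we prove the upper and lower bounds for second-order equations. Section~\ref{sec:sch} treats Schlesinger transformations and the example, and Section~\ref{sec:concl} lists what remains open.

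\section{Preliminaries}\label{sec:prelim}

Here we fix the class of equations and prove four lemmas. Most of them adapt known arguments, but we need them for maps that act non-trivially on the ground field, and so we give the proofs.

\subsection{Difference Equations}

For a point $\x=(x_{0}:\dots:x_{r})$ with coordinates in a number field $k$ we put
\[
h(\x)=\sum_{v}\log\max_{i}|x_{i}|_{v}.
\]
All sums over the places $v$ of $k$ are taken with the weights $[k_{v}:\mathbb{Q}_{v}]/[k:\mathbb{Q}]$. The height of a finite collection of numbers $x_{1},\dots,x_{r}$ is $h(1:x_{1}:\dots:x_{r})$. We identify two sequences if they agree for all large $n$, so that the shift $\sigma:c(n)\mapsto c(n+1)$ is invertible.

\begin{assumption}\label{as:field}
The coefficients of our equations belong to a \emph{field} $K\supset\Qb$ of sequences of algebraic numbers with $\sigma K=K$. There is a non-decreasing function $w\geq1$ with $w(n+1)/w(n)\to1$ such that $h(c(n))=O(w(n))$ for each $c\in K$.
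\end{assumption}

The main examples are $K=\Qb$ with $w=1$; $K=\Qb(n)$ with $w=\log(n+3)$; $K=\Qb(q^{n})$, where $q\in\Qb^{\times}$ is not a root of unity, with $w=n+1$; and $K=\{f(a+n\delta):f\in\Qb(E)\}$, where $a,\delta$ are algebraic points on an elliptic curve $E$ and $\delta$ has infinite order, with $w=(n+1)^{2}$.

A non-zero element of $K$ is invertible, so it vanishes for only finitely many $n$. Any finite collection of varieties, morphisms and line bundles over $K$ is defined over a finitely generated $\Qb$-algebra $R\subset K$. For large $n$, evaluation at $n$ is a point of $\operatorname{Spec}R$, and these points eventually lie in any given non-empty open subset. Thus a variety $\X$ over $K$ has \emph{specializations} $\X_{n}$ over $\Qb$, and all constructible properties pass to them for large $n$. We use this without further comment.

A \emph{second-order birational equation} is a birational map $\varphi$ of $\PP^{2}$ defined over $K$. A \emph{solution} is a sequence $\x_{n}\in\PP^{2}(\Qb)$, $n\geq n_{1}$, such that $\varphi_{n}$ is regular at $\x_{n}$ and
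\begin{equation}\label{eq:main}
\x_{n+1}=\varphi_{n}(\x_{n}).
\end{equation}
A finite sequence with the same property is a \emph{segment}. For $k\in\mathbb{Z}$ let $\varphi^{k}$ be the birational map over $K$ whose specialization $\varphi^{k}_{n}$ is the evolution from time $n$ to time $n+k$. We put $d_{k}=\deg\varphi^{k}$ and $\lambda=\lim_{k\to\infty}d_{k}^{1/k}$. The limit exists because $d_{k+l}\leq d_{k}d_{l}$.

\subsection{Heights}

The first lemma is Weil's height machine in a family, compare \cite{CS}.

\begin{lemma}\label{lem:machine}
To each projective $K$-scheme $\X$ and each $L\in\Pic(\X)$ one can assign functions $h_{L}$ on $\X_{n}(\Qb)$, for large $n$, so that the following statements hold up to errors $O(w(n))$ that do not depend on the point.
\begin{enumerate}[(i)]
\item $h_{\mathcal{O}(1)}=h$ on $\PP^{r}$, $h_{L+L'}=h_{L}+h_{L'}$, and $h_{f^{*}L}=h_{L}\circ f$ for a morphism $f$.
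\item $h_{L}\geq0$ away from the zeros of a given section of $L$, and everywhere if $L$ is ample.
\item $h_{L}=0$ if $\X$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L$ is generated by sections $s_{0},\dots,s_{r}$, put $h_{L}=h(s_{0}:\dots:s_{r})$. The section ring of $L$ is finite over $K[s_{0},\dots,s_{r}]$, so any other section $t$ satisfies an equation $t^{e}+c_{1}(s)t^{e-1}+\dots+c_{e}(s)=0$, where $c_{l}$ is a form of degree $l$ over $K$. On $\X_{n}$ this gives $|t|_{v}\leq C_{v}(n)\max|s_{i}|_{v}$ with $C_{v}(n)\geq1$ and $\sum_{v}\log C_{v}(n)=O(w(n))$. So $h_{L}$ is independent of the generators up to $O(w(n))$. Property (i) follows for generated bundles by taking products and pull-backs of sections, and we extend $h_{L}$ to differences $L=L_{1}-L_{2}$ of such bundles. If $s$ is a section of $L$, we can include the products of $s$ with the generators of $L_{2}$ among the generators of $L_{1}$, which gives the first part of (ii). An ample bundle has a generated multiple, and a line bundle on a finite scheme is trivial.
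\end{proof}

If a rational map $F$ of $\PP^{2}$ over $\Qb$ is given by coprime forms of degree $d$, let $h(F)$ be the height of the projective point formed by all of their coefficients. Wherever $F$ is regular,
\begin{equation}\label{eq:trivial}
h(F(\x))\leq d\,h(\x)+h(F)+2\log(d+1).
\end{equation}
In particular, all segments satisfy
\begin{equation}\label{eq:onestep}
h(\x_{n+1})\leq d_{1}h(\x_{n})+O(w(n)).
\end{equation}
Conversely, $h(F)$ can be estimated from the values of $F$ on any dense open set.

\begin{lemma}\label{lem:roots}
Suppose that $h(F(1:\zeta:\zeta'))\leq B$ for all pairs of roots of unity $(\zeta,\zeta')$ in a dense Zariski open set $U$. Then $h(F)\leq B+2d\log2$.
\end{lemma}

\begin{proof}
First let $G=(G_{i})$ be a finite family of polynomials in one variable over a number field, of degree at most $d$ and without a common root. Write $\|G\|_{v}$ for the largest absolute value of a coefficient and $h(G)=\sum_{v}\log\|G\|_{v}$. We claim that the average of the projective height $h(G(\zeta))$ over the roots of unity of prime order $\ell$ is at least $h(G)-d\log2-o(1)$ as $\ell\to\infty$.

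We compute this average place by place. An identity $\sum A_{i}G_{i}=1$ shows that $\max_{i}|G_{i}(\zeta)|_{v}=\|G\|_{v}=1$ outside a finite set of places that does not depend on $\zeta$. At each remaining finite place, scale $G$ so that $\|G\|_{v}=1$. Some $G_{i}$ has non-zero reduction, and for large $\ell$ this reduction has no root of order $\ell$. So again $\max_{i}|G_{i}(\zeta)|_{v}=\|G\|_{v}$. At an archimedean place the averages tend to the mean of the continuous function $\log\max_{i}|G_{i}|$ on the unit circle. This mean is at least the logarithmic Mahler measure of each $G_{i}$, and hence at least $\log\|G\|_{v}-d\log2$. The claim follows.

Now write $F$ as three coprime polynomials in $x,y$. For all but finitely many roots of unity $\zeta$, the line $x=\zeta$ meets $U$ and contains no common zero of these polynomials, and so $h(F(\zeta,\cdot))\leq B+d\log2$ by the claim. The coefficients of the powers of $y$ in $F$ are polynomials in $x$ without a common root, and it remains to apply the claim to them.
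\end{proof}

\subsection{The Action on the Picard Lattice}

By a \emph{model} we mean a surface $\X$ obtained from $\PP^{2}_{K}$ by successively blowing up closed points. The group $\Pic(\X)$ is free of some rank $\rho(\X)$, and its intersection form $\bullet$ has signature $(1,\rho(\X)-1)$. We denote the pull-back of the class of a line by $H$.

Applying $\sigma$ to the equations of $\X$ gives a surface $\X^{\sigma}$ with $(\X^{\sigma})_{n}=\X_{n+1}$, and $\varphi$ lifts to a birational map $\X\dashrightarrow\X^{\sigma}$. As abstract schemes $\X$ and $\X^{\sigma}$ are the same, and this identification respects intersection numbers. So we regard $\varphi$ as a birational self-map of the scheme $\X$; its iterates are then the maps $\varphi^{k}$ above. Since $w(n+1)=O(w(n))$, the identification is compatible with Lemma~\ref{lem:machine}.

Let $I(\varphi)$ be the finite set of indeterminate points. A \emph{resolution} is a model $\Y$ with birational morphisms $\pi,\pi':\Y\to\X$ such that $\pi'=\varphi\circ\pi$. The map $\varphi^{*}=\pi_{*}\pi'^{*}$ on $\Pic(\X)$ takes nef classes to nef classes. On a model on which finitely many of the maps $\varphi^{j}$ are morphisms to $\PP^{2}$, the classes $H_{j}=(\varphi^{j})^{*}H$ are nef, and
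\begin{equation}\label{eq:inters}
H_{i}\bullet H_{j}=d_{j-i}=d_{i-j}.
\end{equation}
The next lemma is a standard fact about isometries of hyperbolic space, compare \cite{DF,Can}.

\begin{lemma}\label{lem:quadratic}
If $\lambda=1$, then $d_{k}\leq1+(d_{1}-1)k^{2}$.
\end{lemma}

\begin{proof}
Put $s_{k}=\sqrt{d_{k}-1}$, and adjoin to the Picard lattice an orthogonal vector $e$ with $e^{2}=-1$. The vectors $H_{i}+e$ are isotropic and their products are $s_{i-j}^{2}$. The form has only one positive direction, so the Gram determinant of any four of them is non-positive. For the indices $-1,0,k,j$ this determinant equals
\[
-(a+b+c)(b+c-a)(c+a-b)(a+b-c),\qquad a=s_{k+1}s_{j},\quad b=s_{1}s_{j-k},\quad c=s_{k}s_{j+1}.
\]
Hence $a\leq b+c$, and so $s_{k+1}s_{j}\leq(s_{1}+s_{k})\max(s_{j-k},s_{j+1})$ for all $j$. Suppose that $s_{k+1}>s_{1}+s_{k}$ for some $k\geq1$. Starting from $j=k+1$, we could then repeatedly change $j$ by at most $k$ and multiply $s_{j}$ by at least a fixed factor greater than $1$. This contradicts $\lambda=1$. Therefore $s_{k}\leq ks_{1}$.
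\end{proof}

For a general equation there is no space of initial conditions, that is, no model on which $\varphi$ is an isomorphism. The construction of \cite{DF} provides a substitute.

\begin{lemma}\label{lem:stable}
There is a model $\X$ such that $(\varphi^{k})^{*}=(\varphi^{*})^{k}$ on $\Pic(\X)$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Call closed points $p_{1},\dots,p_{l}$ a \emph{chain} if $p_{1}\in I(\varphi^{-1})$, $p_{l}\in I(\varphi)$, and $\varphi$ is regular at $p_{j}$ with $\varphi(p_{j})=p_{j+1}$ for $j<l$. A curve contracted by $\varphi$ goes to a point of $I(\varphi^{-1})$. So if there are no chains, no $\varphi^{k}$ with $k\geq1$ contracts a curve into $I(\varphi)$. Then $\varphi\circ\varphi^{k}$ is a composition of morphisms outside a finite set, and $(\varphi^{k+1})^{*}=(\varphi^{k})^{*}\varphi^{*}$.

Otherwise take a shortest chain. Its points are distinct, and we blow them up to get $\X'$. Let $\Y$ be a resolution for $\X$. For each $j<l$ such that $\pi^{-1}(p_{j})$ is a point, blow up this point, and call the result $\Y'$. The two maps $\Y'\to\X$ contract a curve to each of $p_{1},\dots,p_{l}$. For the first map this holds by construction and because $p_{l}\in I(\varphi)$. For the second it holds because a curve over $p_{j}$ goes to $p_{j+1}$ and because $p_{1}\in I(\varphi^{-1})$. A birational morphism of smooth projective surfaces that contracts a curve to a point factors through the blow-up of that point. So $\Y'$ is a resolution for $\X'$, and
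\[
0\leq\rho(\Y')-\rho(\X')\leq\rho(\Y)-\rho(\X)-1.
\]
Thus after finitely many steps no chains remain.
\end{proof}

\section{Growth of Heights for Second-Order Equations}\label{sec:second}

This section contains our main results. We first bound the heights of all solutions from above in terms of the degrees. We then show that for positive entropy the resulting exponential rate is attained by all solutions, apart from two exceptional types.

\subsection{The Upper Bound}

Iterating \eqref{eq:onestep} gives only $O(d_{1}^{n})$ when $d_{1}>1$. To do better we follow the heights for all classes in the Picard lattice at once; see \cite{JoR} for the use of such models in the autonomous case.

\begin{theorem}\label{thm:upper}
Every solution of \eqref{eq:main} satisfies $h(\x_{n})=O(S_{n})$, where $S_{n}=\sum_{k=0}^{n}d_{n-k}w(k)$. In particular, $\limsup h(\x_{n})^{1/n}\leq\lambda$, and
\[
h(\x_{n})=O(n^{3}w(n))\qquad\text{if }\lambda=1.
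\]
\end{theorem}

\begin{proof}
Let $\X$ be as in Lemma~\ref{lem:stable}. Choose heights for a basis of $\Pic(\X)$ and extend them so that $h_{L}$ is exactly linear in $L$. Fix a norm on $\Pic(\X)\otimes\mathbb{R}$ and a resolution $\pi,\pi':\Y\to\X$. If $E_{i}$ are the irreducible curves contracted by $\pi$, then
\[
\pi'^{*}L=\pi^{*}\varphi^{*}L-\sum_{i}e_{i}(L)E_{i},
\]
where the $e_{i}$ are linear in $L$. If $L$ is nef, then $\sum e_{i}(L)E_{i}$ has non-positive intersection with each $E_{j}$. The matrix $(E_{i}\bullet E_{j})$ is negative definite with non-negative off-diagonal entries, so in this case $e_{i}(L)\geq0$.

Let $\x\in\X_{n}$ lie outside the images of the $E_{i}$. Applying Lemma~\ref{lem:machine} to the basis classes and using linearity, we get
\[
h_{L}(\varphi_{n}\x)=h_{\varphi^{*}L}(\x)-\sum_{i}e_{i}(L)h_{E_{i}}(\pi^{-1}\x)+O(\|L\|w(n)),
\]
and $h_{E_{i}}(\pi^{-1}\x)\geq-O(w(n))$. Hence there are $C$ and $n_{0}\geq n_{1}$, independent of $L$ and $\x$, such that
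\begin{equation}\label{eq:nef}
h_{L}(\varphi_{n}\x)\leq h_{\varphi^{*}L}(\x)+C\|L\|w(n)\qquad\text{for all nef $L$ and all $n\geq n_{0}$.}
\end{equation}

The classes $L_{j}=(\varphi^{*})^{j}H=(\varphi^{j})^{*}H$ are nef and satisfy $L_{j}\bullet H=d_{j}$. Since $L_{j}^{2}\geq0$ and the form is negative definite on $H^{\perp}$, we have $\|L_{j}\|=O(d_{j})$. Further, for each basis class $L$ the classes $mH\pm L$ are effective when $m$ is large. So $h_{L_{j}}(\x)=O(d_{j}(h(\x)+1))$ on a dense open subset of $\X_{n_{0}}$.

Put $\Phi_{n}=\varphi_{n-1}\circ\dots\circ\varphi_{n_{0}}$. We apply \eqref{eq:nef} to $L_{0},L_{1},\dots$ at the times $n-1,n-2,\dots,n_{0}$. This gives a constant $C'$ and, for each $n$, a dense open subset of $\PP^{2}$ on which
\[
h(\Phi_{n}(\x))\leq C'\bigl(d_{n-n_{0}}h(\x)+S_{n}\bigr).
\]
Our solution need not start in this subset, so we pass to the map $\Phi_{n}$ itself. Letting $h(\x)\to\infty$ along a general line shows that $\deg\Phi_{n}\leq C'd_{n-n_{0}}\leq C'S_{n}$. Lemma~\ref{lem:roots} then gives $h(\Phi_{n})=O(S_{n})$. Since $\Phi_{n}$ is regular at $\x_{n_{0}}$, inequality \eqref{eq:trivial} gives $h(\x_{n})=O(S_{n})$. The remaining statements follow from $w(n)^{1/n}\to1$ and Lemma~\ref{lem:quadratic}.
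\end{proof}

\begin{remark}
The last step used only the regularity of the composite map $\Phi_{n}$ at the initial point. So the bound also covers solutions continued through confined singularities.
\end{remark}

\subsection{The Lower Bound}

Now let $\lambda>1$. Put $c_{N}=\lfloor d_{2N}/(2d_{N})\rfloor$, so that $c_{N}^{1/N}\to\lambda$, and fix $N$ with $c=c_{N}\geq5$.

\subsubsection{General Points}
The idea of adding the forward and backward heights goes back to J.~Silverman's work on the H\'enon map \cite{Sil}. Its use through big divisor classes, together with the growth of the degrees of curves, follows \cite{MW,Xie}.

\begin{lemma}\label{lem:general}
There is a proper closed subset $W\subset\PP^{2}_{K}$, outside of which all $\varphi^{j}$ with $|j|\leq N$ are open embeddings, such that
\begin{enumerate}[(i)]
\item $h(\varphi^{N}_{n}\x)+h(\varphi^{-N}_{n}\x)\geq c\,h(\x)-O(w(n))$ for large $n$, uniformly in $\x\notin W_{n}$;
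\item $\deg\varphi^{N}(\Gamma)+\deg\varphi^{-N}(\Gamma)\geq c\deg\Gamma$ for every irreducible curve $\Gamma\not\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a model $\Y$ resolving $\varphi^{\pm N}$ put $A=H_{N}+H_{-N}$ and $L=A-cH$. By \eqref{eq:inters},
\[
L^{2}=2+2d_{2N}-4cd_{N}+c^{2}>0,\qquad L\bullet A=2+2d_{2N}-2cd_{N}>0.
\]
Since $A$ is nef, the Riemann--Roch theorem shows that a positive multiple of $L$ is the class of an effective divisor $D$. Let $W$ consist of the image of $D$, the points blown up to get $\Y$, and the points at which some $\varphi^{j}$, $|j|\leq N$, is not a local isomorphism. Then (i) follows from Lemma~\ref{lem:machine}. Statement (ii) says that the proper transform of $\Gamma$ has non-negative intersection with $D$.
\end{proof}

Call an irreducible curve in $\PP^{2}_{K}$ \emph{periodic} if it belongs to a finite set of curves that are permuted by $\varphi$. By (ii), a curve of the largest degree in each cycle lies in $W$. So there are only finitely many periodic curves. Their union $Z$, which may be empty, is the \emph{invariant curve} of the equation. For large $n$ the maps $\varphi_{n}$ and $\varphi_{n}^{-1}$, where they are regular, take $Z_{n}$ into $Z_{n+1}$ and $Z_{n-1}$ respectively.

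\subsubsection{Special Points}
A solution could a priori return to $W_{n}$ infinitely often, and at those times Lemma~\ref{lem:general} gives no information. We show that a return at a point of large height must be preceded by a much larger height.

\begin{lemma}\label{lem:special}
Let $V\subset\PP^{2}_{K}$ be a proper closed subset and $M$ a positive integer. There are $J$ and $C$ such that, for large $n$, every segment $\x_{n-J},\dots,\x_{n}$ with $\x_{n}\in V_{n}\setminus Z_{n}$ satisfies
\[
\max_{1\leq j\leq J}h(\x_{n-j})\geq M\,h(\x_{n})-Cw(n).
\]
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible. If $V$ is a point, then $h(\x_{n})=O(w(n))$ by Lemma~\ref{lem:machine}(iii), and the inequality is trivial. So let $V$ be a non-periodic curve. By the case of points, we may assume that $\x_{n}$ avoids the specialization of any given finite set. If $\varphi^{-j}_{n}$ is regular at $\x_{n}$, then it takes $\x_{n}$ to $\x_{n-j}$ and is a local isomorphism there, because its inverse is regular at $\x_{n-j}$ and takes this point to $\x_{n}$. So if some $\varphi^{-j}$, $j>0$, contracts $V$, then $\x_{n}\in I(\varphi^{-j})_{n}$, and we are done with $J=j$.

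Otherwise the $\varphi^{-j}(V)$, $j\geq0$, are curves of some degrees $e_{j}\geq1$. They are distinct because $V$ is not periodic, so only finitely many of them lie in $W$. Thus $e_{j-N}+e_{j+N}\geq5e_{j}$ for large $j$, and the sequence $e_{j}$ is unbounded. Choose $J$ with $e_{J}>Me_{0}$. On the normalization of $V$ the class $H_{-J}-MH$ has positive degree and so is ample. Lemma~\ref{lem:machine} now gives $h(\x_{n-J})\geq Mh(\x_{n})-O(w(n))$.
\end{proof}

\subsubsection{Arbitrary Solutions}

\begin{theorem}\label{thm:lower}
Let $\lambda>1$. Every solution of \eqref{eq:main} has at least one of the following properties:
\begin{enumerate}[(a)]
\item $\x_{n}\in Z_{n}$ for all large $n$;
\item $h(\x_{n})=O(w(n))$;
\item $\lim h(\x_{n})^{1/n}=\lambda$, and for each proper closed $V\subset\PP^{2}_{K}$ the set $\{n:\x_{n}\in V_{n}\}$ is finite.
\end{enumerate}
For every large $n_{1}$, a Zariski dense set of points $\x_{n_{1}}\in\PP^{2}(\mathbb{Q})$ gives solutions of type (c).
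\end{theorem}

\begin{proof}
Take $J\geq N$ and $C$ from Lemma~\ref{lem:special} with $V=W$ and $M=2$, and enlarge $C$ so that it also bounds the error in Lemma~\ref{lem:general}(i). Choose $n_{0}$ so that for $n\geq n_{0}$ both lemmas and the invariance of $Z$ hold, and $w(n+N)\leq2w(n)$. For a segment $\x_{n_{1}},\dots,\x_{m}$ we call the time $m$ a \emph{record} if
\[
m\geq\max(n_{0},n_{1}+J),\qquad\x_{m}\notin Z_{m},\qquad h(\x_{m})=\max_{n_{1}\leq k\leq m}h(\x_{k})>Cw(m).
\]

We first show that one record produces infinitely many. Let $m$ be a record. If $\x_{m}\in W_{m}$, then Lemma~\ref{lem:special} gives $h(\x_{m})\geq2h(\x_{m})-Cw(m)$, which is false. So $\x_{m}\notin W_{m}$. Hence the segment continues for $N$ more steps by local isomorphisms, and the new points are not on $Z$. By Lemma~\ref{lem:general},
\[
h(\x_{m+N})\geq c\,h(\x_{m})-h(\x_{m-N})-Cw(m)\geq(c-2)h(\x_{m}).
\]
Let $m'$ be a time in $(m,m+N]$ at which the height is largest. Then $h(\x_{m'})\geq3h(\x_{m})>Cw(m')$, so $m'$ is again a record.

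Thus a segment with a record $m_{0}$ extends to a solution with records $m_{0}<m_{1}<\cdots$, where $m_{i+1}-m_{i}\leq N$ and $h(\x_{m_{i}})\geq(c-2)^{i}h(\x_{m_{0}})$. For $n\geq m_{0}$ take the first $m_{i}\geq n$. Then $i\geq(n-m_{0})/N$, and \eqref{eq:onestep} gives
\begin{equation}\label{eq:record}
\max\Bigl\{(c-2)^{(n-m_{0})/N}h(\x_{m_{0}}),\ \max_{k\leq n}h(\x_{k})\Bigr\}\leq h(\x_{m_{i}})\leq d_{1}^{N}h(\x_{n})+O(w(n)).
\end{equation}

Now suppose that a solution satisfies neither (a) nor (b). By invariance, $\x_{n}\notin Z_{n}$ for all $n\geq n_{0}$. Choose $n$ such that $h(\x_{n})$ exceeds both $Cw(n)$ and all heights up to the time $\max(n_{0},n_{1}+J)$. Since $w$ is non-decreasing, a time in $[n_{1},n]$ at which the height is largest is a record. By \eqref{eq:record}, $\liminf h(\x_{n})^{1/n}\geq(c_{N}-2)^{1/N}$. This holds for all large $N$, and with Theorem~\ref{thm:upper} it gives $h(\x_{n})^{1/n}\to\lambda$. Given $V$, apply Lemma~\ref{lem:special} with $M=d_{1}^{N}+1$. Together with \eqref{eq:record} it shows that $h(\x_{n})=O(w(n))$ at the times when $\x_{n}\in V_{n}$. So there are only finitely many such times, and (c) holds.

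It remains to construct solutions of type (c). Choose $k\geq J$ with $d_{k}>d_{j}$ for $0\leq j<k$, and let $n_{1}\geq n_{0}$ be so large that $\deg\varphi^{j}_{n_{1}}=d_{j}$ for $0\leq j\leq k$. On a general line defined over $\mathbb{Q}$, all but finitely many points $\x$ start a segment $\x_{n_{1}},\dots,\x_{n_{1}+k}$ that avoids $Z$, and $h(\x_{n_{1}+j})=d_{j}h(\x)+O(1)$. When $h(\x)$ is large, $n_{1}+k$ is a record. The segment then extends to a solution that satisfies neither (a) nor (b).
\end{proof}

\subsection{The Integrability Criterion}

Call a solution \emph{admissible} if $h(\x_{n})/w(n)$ is unbounded, and \emph{degenerate} if it eventually lies on the specializations of a curve defined over $K$. For a scalar equation, where $\x_{n}=(1:y_{n}:y_{n+1})$, a degenerate solution is one that satisfies a first-order algebraic equation over $K$.

\begin{corollary}\label{cor:main}
Let $w$ be bounded by a polynomial. A second-order birational equation over $K$ has zero algebraic entropy if and only if the heights of all of its solutions grow at most polynomially. These conditions hold as soon as one admissible non-degenerate solution has subexponential height. They hold for every discrete Painlev\'e equation over $K$.
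\end{corollary}

\begin{proof}
The first two statements follow from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For discrete Painlev\'e equations $d_{k}=O(k^{2})$ by \cite{Tak}, and so $\lambda=1$.
\end{proof}

\begin{remark}
Admissibility cannot be dropped from Theorem~\ref{thm:lower}. For example, $y_{n+1}+y_{n-1}=y_{n}^{2}+2n-n^{2}$ has $\lambda=2$ and the solution $y_{n}=n$. Equations whose coefficients also involve periodic sequences, such as $(-1)^{n}$, are treated by applying the results to the evolution over one period and using \eqref{eq:onestep} for the intermediate times. This includes the cases when $q$ is a root of unity or $\delta$ is a torsion point.
\end{remark}

\section{Growth of Heights for Schlesinger Transformations}\label{sec:sch}

Schlesinger transformations give discrete Painlev\'e equations, the discrete Garnier systems, and their analogues of higher rank. Their phase spaces have arbitrarily large dimension, so the geometry of surfaces is no longer available. We use the multiplier instead, and it gives a better bound than Theorem~\ref{thm:upper}.

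\subsection{Schlesinger Orbits}

Following \cite{DT}, consider the $m\times m$ multipliers
\begin{equation}\label{eq:mult}
\m{R}(z)=\m{I}+\frac{\alpha-\beta}{z-\alpha}\m{P},\qquad\m{R}(z)^{-1}=\m{I}+\frac{\beta-\alpha}{z-\beta}\m{P},
\end{equation}
where $\m{P}$ is a projector of any rank. They act on differential systems $\m{Y}'=\m{A}\m{Y}$ and on difference systems $\m{Y}(\tau z)=\m{A}(z)\m{Y}(z)$ by
\[
\bar{\m{A}}=\m{R}\m{A}\m{R}^{-1}+\m{R}'\m{R}^{-1}\qquad\text{and}\qquad\bar{\m{A}}(z)=\m{R}(\tau z)\m{A}(z)\m{R}(z)^{-1}
\]
respectively. Here $\tau z=z+1$ or $\tau z=qz$. A \emph{Schlesinger orbit} is a sequence $\m{A}=\m{A}^{(0)},\m{A}^{(1)},\dots$ of rational matrices over $\Qb$, each obtained from the previous one by a multiplier \eqref{eq:mult} over $\Qb$, subject to the following non-resonance condition. The points $\alpha,\beta$ and the rank of $\m{P}$ may change from step to step.

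\begin{assumption}\label{as:nonres}
In the differential case, $\alpha$ and $\beta$ belong to a fixed finite set $\{z_{1},\dots,z_{s}\}$. Each $\m{A}^{(n)}$ has at most a simple pole at each $z_{i}$, and no two eigenvalues of the residue differ by a non-zero integer. The other singularities are arbitrary.

In the difference case, each $\m{A}^{(n)}$ is a polynomial, and the distinct roots of $\det\m{A}^{(n)}\not\equiv0$ lie on distinct infinite $\tau$-orbits. For the multiplier applied to $\m{A}^{(n)}$, the points $\beta$ and $\tau^{-1}\alpha$ are among these roots.
\end{assumption}

For non-resonant characteristic indices this covers the rank-one and rank-two transformations of \cite{DT}, including the composition that is identified there with the standard d-$P(A_{1}^{(1)*})$ equation. The difference case is the setting of \cite{Bor}. Since $\m{R}(\infty)=\m{I}$, the whole orbit lies in one finite-dimensional space of rational matrices. We denote by $h(\m{A}^{(n)})$ the height of the coordinates of $\m{A}^{(n)}$ in a fixed basis of that space.

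\subsection{The Height of a Product of Multipliers}

It is classical that the total multiplier solves a linear problem of Hermite--Pad\'e type \cite{JM,MT}. We need a quantitative form of this fact.

\begin{lemma}\label{lem:pade}
Let $\m{G}(z)$ be a rational matrix over $\Qb$ with $\m{G}(\infty)=\m{I}$. Suppose that $\m{G}$ and $\m{G}^{-1}$ have poles only at the points $a$ of a finite set $\Sigma$, of orders at most $\nu_{a}$, and put $\nu=\sum\nu_{a}$. For each $a\in\Sigma$ let $\m{T}_{a}$ be a matrix of Laurent series in $\xi=z-a$ such that $\m{G}\m{T}_{a}\in\mathrm{GL}_{m}(\Qb[[\xi]])$. Suppose that the coefficients of $\xi^{k}$, $k<\nu_{a}$, in $\m{T}_{a}$ form a collection of height at most $\eta$. Then the coefficients of the polynomial $\m{M}=\m{G}\prod(z-a)^{\nu_{a}}$ form a collection of height
\[
O\bigl(\nu\eta+\nu^{2}(1+\max_{a}h(a))\bigr),
\]
where the constant depends only on $m$.
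\end{lemma}

\begin{proof}
Consider polynomial row vectors $\m{u}(z)$ of degree at most $\nu$ such that $\m{u}\m{T}_{a}=O(\xi^{\nu_{a}})$ for all $a\in\Sigma$. These conditions say that $\m{u}\m{M}^{-1}$ has no finite poles. It is bounded at infinity, and so it is constant. Thus each row of $\m{M}$ is the unique such vector with the given coefficient of $z^{\nu}$.

This is a linear system in $r=m(\nu+1)$ unknowns. The pole of $\m{T}_{a}=\sum\m{T}_{a,k}\xi^{k}$ has order at most $\nu_{a}$, and the coefficients of the equations at $a$ are entries of $\sum_{l}\binom{j}{l}a^{j-l}\m{T}_{a,k-l}$ with $j\leq\nu$ and $k<\nu_{a}$. So the coefficients of each equation have height at most $\eta+\nu h(a)+O(\nu)$. Choose $r$ independent equations, the same for all rows of $\m{M}$. By Cramer's rule, the height of the collection of solutions is at most the sum of the heights of these equations plus $\log r!$.
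\end{proof}

\begin{theorem}\label{thm:sch}
Every Schlesinger orbit satisfies $h(\m{A}^{(n)})=O(n^{2}\log n)$ in the differential case and for $\tau z=z+1$, and $h(\m{A}^{(n)})=O(n^{3})$ for $\tau z=qz$.
\end{theorem}

\begin{proof}
Let $\m{G}$ be the product of the first $n$ multipliers. The matrix $\m{A}^{(n)}$ is determined linearly by its values at finitely many fixed points $z_{*}$, which we choose away from the singular points and their $\tau$-orbits. These values are fixed rational functions of $\m{G}(z_{*})$ and $\m{G}'(z_{*})$, or of $\m{G}(z_{*})$ and $\m{G}(\tau z_{*})$. So it is enough to check that the estimate of Lemma~\ref{lem:pade} has the required order. For this we express the $\m{T}_{a}$ through the initial system.

Consider the differential case. Take $\Sigma=\{z_{i}\}$ and $\nu_{a}=n$. At a point $a\in\Sigma$ write $\m{A}=\m{A}_{a}/\xi+\sum_{j\geq0}\m{B}_{j}\xi^{j}$. By Assumption~\ref{as:nonres} there is a solution $\m{F}(\xi)\xi^{\m{A}_{a}}$, where $\m{F}=\sum\m{F}_{k}\xi^{k}$, $\m{F}_{0}=\m{I}$, and
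\begin{equation}\label{eq:frob}
(k-\operatorname{ad}\m{A}_{a})\m{F}_{k}=\sum_{j<k}\m{B}_{k-1-j}\m{F}_{j}.
\end{equation}
Let $\tilde{\m{F}}$ and $\tilde{\m{A}}_{a}$ be the same objects for $\m{A}^{(n)}$. The series $\m{U}=\tilde{\m{F}}^{-1}\m{G}\m{F}=\sum\m{U}_{k}\xi^{k}$ satisfies $\xi\m{U}'=\tilde{\m{A}}_{a}\m{U}-\m{U}\m{A}_{a}$, that is, $\tilde{\m{A}}_{a}\m{U}_{k}=\m{U}_{k}(\m{A}_{a}+k)$. So $\m{U}_{k}$ vanishes on the generalized $\theta$-eigenspace of $\m{A}_{a}$ unless $\theta+k$ is an eigenvalue of $\tilde{\m{A}}_{a}$. Since $\m{U}$ is invertible and $\tilde{\m{A}}_{a}$ is non-resonant, this happens for exactly one $k=k_{\theta}$. If $\boldsymbol{\Pi}_{\theta}$ are the spectral projectors of $\m{A}_{a}$, it follows that $\m{U}\sum\xi^{-k_{\theta}}\boldsymbol{\Pi}_{\theta}$ is a constant invertible matrix. Thus we can take
\[
\m{T}_{a}=\m{F}(\xi)\sum_{\theta}\xi^{-k_{\theta}}\boldsymbol{\Pi}_{\theta}.
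\]
Here $|k_{\theta}|\leq n$, because the poles of $\m{U}^{\pm1}$ have order at most $n$. So we only need the height of $\m{F}_{0},\dots,\m{F}_{2n}$.

We use operator norms at each place $v$. Since $\m{A}$ is rational, $\|\m{B}_{j}\|_{v}\leq b_{v}^{j+1}$, where $b_{v}\geq1$ and $b_{v}=1$ for almost all $v$. Put $\gamma_{k,v}=\max(1,\|(k-\operatorname{ad}\m{A}_{a})^{-1}\|_{v})$. The entries of this inverse are rational functions of $k$, so $\sum_{v}\log\gamma_{k,v}=O(\log(k+1))$. Induction using \eqref{eq:frob} gives
\[
\|\m{F}_{k}\|_{v}\leq(\epsilon_{v}b_{v})^{k}\gamma_{1,v}\cdots\gamma_{k,v},
\]
where $\epsilon_{v}=2$ at archimedean places and $\epsilon_{v}=1$ at the others. The right-hand side is non-decreasing in $k$. Hence $\eta=O(n\log n)$, while $\nu=sn$ and $h(a)=O(1)$.

Now consider the difference case, with $w(n)=\log(n+3)$ or $w(n)=n+1$ respectively. Let $a_{i}$ be the roots of $\det\m{A}$ and let $e$ be their largest multiplicity. Taking determinants shows that the only new roots created by a step are $\alpha$ and $\tau^{-1}\beta$. So we can take $\Sigma=\{\tau^{j}a_{i}:|j|\leq n\}$, and $h(a)=O(w(n))$ on $\Sigma$. Put $l=2n+1$ and
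\[
\m{T}^{+}(z)=\m{A}(z)^{-1}\m{A}(\tau z)^{-1}\cdots\m{A}(\tau^{l-1}z)^{-1},\qquad\m{T}^{-}(z)=\m{A}(\tau^{-1}z)\cdots\m{A}(\tau^{-l}z).
\]
If $\tilde{\m{T}}^{\pm}$ are the same products for $\m{A}^{(n)}$, then $\m{G}(z)\m{T}^{\pm}(z)=\tilde{\m{T}}^{\pm}(z)\m{G}(\tau^{\pm l}z)$. For $a\in\Sigma$ we have $\tau^{\pm l}a\notin\Sigma$. The orbit of $a$ contains at most one root of $\det\m{A}^{(n)}$, so one of $\tilde{\m{T}}^{\pm}$ is regular and invertible at $a$. We take the corresponding $\m{T}^{\pm}$ as $\m{T}_{a}$. At most one of its factors is singular or non-invertible at $a$. So $\m{T}_{a}^{\pm1}$, and hence $\m{G}^{\pm1}$, have poles of order at most $e$ there, and we can take $\nu_{a}=e$ and $\nu=O(n)$. We need only a bounded number of Laurent coefficients of each of the $l$ factors, and they have height $O(w(n))$. Thus $\eta=O(nw(n))$, and Lemma~\ref{lem:pade} gives $O(n^{2}w(n))$.
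\end{proof}

\begin{remark}
If the entries of the series $\m{F}$ are $G$-functions, then $\eta=O(n)$, and the same proof gives $h(\m{A}^{(n)})=O(n^{2})$.
\end{remark}

\subsection{Reduction to a Discrete Painlev\'e I Equation}

We now show that the bound $O(n^{2}\log n)$ for differential systems is attained. We first compute the height of one solution of a discrete Painlev\'e equation, and then obtain this solution from a Schlesinger orbit.

\subsubsection{Model Example}
Consider the following well-known form of d-$P_{\text{I}}$, see \cite{GR}:
\begin{equation}\label{eq:dP}
y_{n+1}+y_{n-1}=\frac{n}{y_{n}}-\frac{1}{y_{n}^{2}},\qquad y_{3}=y_{4}=1.
\end{equation}
The next values are $2,\ 5/4,\ 54/25,\ 1295/729$.

\begin{theorem}\label{thm:example}
The solution of \eqref{eq:dP} exists and is positive for all $n\geq3$, and
\[
h(y_{n})=\tfrac12n^{2}\log n+O(n^{2}).
\]
\end{theorem}

\begin{proof}
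Put $u_{n}=y_{n}y_{n+1}$ and $E_{n}=nu_{n}-u_{n}^{2}-y_{n}-y_{n+1}$, so that $E_{3}=0$. The equation gives
\begin{equation}\label{eq:energy}
u_{n}+u_{n-1}=n-\frac{1}{y_{n}},\qquad u_{n}u_{n-1}=y_{n}+E_{n},\qquad E_{n}=E_{n-1}+u_{n-1},
\end{equation}
where the last two identities come from multiplying the first by $u_{n}$ and by $u_{n-1}$. By induction $y_{n}>0$ and $E_{n}\geq1$ for $n\geq4$. Hence $u_{n}<n$ and $1/n<y_{n}<n^{2}$. Also,
\[
E_{n+1}-E_{n-1}=u_{n}+u_{n-1}\geq2\sqrt{u_{n}u_{n-1}}\geq2\sqrt{E_{n-1}},
\]
so $\sqrt{E_{n+1}}\geq\sqrt{E_{n-1}}+\frac12$ for $n\geq5$. Thus $E_{n}/n^{2}$ is bounded away from zero. Since $u_{n}>E_{n}/n$, we get $\log u_{n}=\log n+O(1)$.

Let $v$ be the $p$-adic valuation for a prime $p$. We claim that the sequence $v(y_{4}),v(y_{5}),\dots$ splits into blocks of the form $(0)$ or $(k,-2k,k)$ with $k>0$. Suppose that it has been split before the index $n$, and that $y_{n-1}$ and $y_{n}$ are $p$-integral, as is true for $n=4$. If $v(y_{n})=0$, then $y_{n+1}$ is integral, and we pass to $n+1$. If $v(y_{n})=k>0$, then $v(y_{n+1})=-2k$ and $v(u_{n})=-k$. By \eqref{eq:energy} the sum $u_{n}+u_{n+1}$ is integral, so $v(u_{n+1})=-k$ and $v(y_{n+2})=k$. Further, $E_{n+2}=E_{n-1}+u_{n-1}+(u_{n}+u_{n+1})$ is integral. The identity $y_{n+3}y_{n+2}^{2}y_{n+1}=y_{n+2}+E_{n+2}$ now shows that $y_{n+3}$ is integral, and we pass to $n+3$. This proves the claim.

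It follows that the denominator of $y_{n}$ is the square of a positive integer $t_{n}$, and that $y_{n}=t_{n+1}t_{n-1}/t_{n}^{2}$ for $n\geq4$. Therefore
\[
(t_{n+1}/t_{n})^{2}=(y_{4}\cdots y_{n})^{2}=y_{n}u_{4}\cdots u_{n-1}=\exp(n\log n+O(n)).
\]
Multiplying over $n$ gives $\log t_{n}^{2}=\frac12n^{2}\log n+O(n^{2})$. Finally, $h(y_{n})=\log t_{n}^{2}+\log\max(1,y_{n})$.
\end{proof}

\subsubsection{The Schlesinger Orbit}
As in \cite{DT}, we write the residues as products of column vectors $\m{b}_{i}$ and row vectors $\m{c}_{i}^{\dag}$. Consider the $3\times3$ systems with
\[
\m{A}(z)=\m{N}+\frac{\m{A}_{1}}{z}+\frac{\m{A}_{2}}{z-1},\qquad\m{A}_{i}=\m{b}_{i}\m{c}_{i}^{\dag},\qquad\theta_{i}=\m{c}_{i}^{\dag}\m{b}_{i}\notin\mathbb{Z}.
\]
We require that $\m{N}$ has rank one, that $\m{N}^{2}=\m{0}$, and that $\m{S}=\m{A}_{1}+\m{A}_{2}$ satisfies
\begin{equation}\label{eq:traces}
\Tr(\m{N}\m{S})=0,\qquad\Tr(\m{S}\m{N}\m{S})=1.
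\end{equation}
Put
\[
k=\theta_{2}-\theta_{1},\qquad f=\Tr(\m{N}\m{A}_{2})=-\Tr(\m{N}\m{A}_{1}),\qquad g=\frac{\m{c}_{1}^{\dag}\m{b}_{2}}{\m{c}_{1}^{\dag}\m{N}\m{b}_{2}},\qquad g'=\frac{\m{c}_{2}^{\dag}\m{b}_{1}}{\m{c}_{2}^{\dag}\m{N}\m{b}_{1}}.
\]
Since $\m{N}$ has rank one, the product of the two denominators is $-f^{2}$. So for $f\neq0$ the second condition in \eqref{eq:traces} reads $kf-f^{2}(g+g')=1$, or
\begin{equation}\label{eq:half1}
g+g'=\frac{k}{f}-\frac{1}{f^{2}}.
\end{equation}

Suppose that $fg\neq0$. Apply the multiplier $\m{R}=\m{I}-\m{P}/z$, where $\m{P}=\m{b}_{2}\m{c}_{1}^{\dag}/(\m{c}_{1}^{\dag}\m{b}_{2})$, and put $\m{Q}=\m{I}-\m{P}$. Since $\m{A}_{1}\m{Q}=\m{Q}\m{A}_{2}=\m{0}$, the poles remain simple, $\m{N}$ is unchanged, and
\[
\bar{\m{A}}_{1}=(\theta_{1}-1)\m{P}+\m{P}(\m{A}_{2}-\m{N})\m{Q},\qquad\bar{\m{A}}_{2}=(\theta_{2}+1)\m{P}+\m{Q}(\m{A}_{1}+\m{N})\m{P}.
\]
These matrices have rank one, with $\bar{\m{b}}_{1}$ proportional to $\m{b}_{2}$ and $\bar{\m{c}}_{2}^{\dag}$ proportional to $\m{c}_{1}^{\dag}$. Their traces are $\theta_{1}-1$ and $\theta_{2}+1$, so $\bar{k}=k+2$. Further, $\bar{\m{S}}=\m{S}+[\m{N},\m{P}]$ and $\m{N}\m{P}\m{N}=\m{N}/g$. Hence $\bar{\m{S}}\m{N}\bar{\m{S}}=(\m{S}+g^{-1}\m{I})\m{N}(\m{S}-g^{-1}\m{I})$, and both conditions \eqref{eq:traces} are preserved. Using $\m{Q}\m{A}_{1}\m{P}=\m{A}_{1}-\theta_{1}\m{P}$ we get
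\begin{equation}\label{eq:half2}
\bar{f}+f=\frac{k+1}{g}-\frac{1}{g^{2}},\qquad\text{and}\qquad\bar{g}'=g\quad\text{if }\bar{f}\neq0.
\end{equation}
By \eqref{eq:half1} and \eqref{eq:half2}, if $(f,g)=(y_{k},y_{k+1})$, then $(\bar{f},\bar{g})=(y_{k+2},y_{k+3})$. So one elementary Schlesinger transformation gives two steps of \eqref{eq:dP}.

Now start from
\[
\m{A}(z)=\begin{bmatrix}\frac{1}{2z}&-\frac1z&-\frac1z\\[3pt]\frac{1}{z-1}&\frac{7}{2(z-1)}&\frac{1}{z-1}\\[3pt]1&1&0\end{bmatrix},
\]
for which $k=3$ and $f=g=g'=1$. Since all $y_{n}$ are non-zero, the transformation can be repeated indefinitely. The $\theta_{i}$ stay in $\frac12+\mathbb{Z}$, so Assumption~\ref{as:nonres} holds. After $n$ steps $f=y_{2n+3}$, and $f$ is a linear function of the coefficients of $\m{A}^{(n)}$. Theorem~\ref{thm:example} now gives
\[
h(\m{A}^{(n)})\geq2n^{2}\log n-O(n^{2}).
\]
Thus the bound of Theorem~\ref{thm:sch} for differential systems is optimal.

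\section{Conclusion}\label{sec:concl}

We have shown that for second-order birational equations Halburd's test is equivalent to the vanishing of the algebraic entropy, and that any one admissible non-degenerate solution determines the entropy. We have also proved that non-resonant Schlesinger transformations are Diophantine integrable in every dimension, and found the optimal order of growth for differential systems.

Several questions remain open. Theorem~\ref{thm:sch} suggests that the bound $O(n^{3}w(n))$ in Theorem~\ref{thm:upper} can always be improved to $O(n^{2}w(n))$. We do not know whether a non-autonomous equation of positive entropy can have a non-degenerate solution that is not admissible. Finally, our proof of Corollary~\ref{cor:main} relies on intersection theory on surfaces, and it would be interesting to extend it to equations of higher order.

\end{document}
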